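\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[ruled,noline,linesnumbered,noend,norelsize]{algorithm2e}
\DontPrintSemicolon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\expt}{\mathbb{E}}

\begin{document}
\title[Equitable coloring of bounded degree hypergraphs]{A note on equitable coloring of uniform hypergraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper coloring is equitable if the sizes of its color classes differ by at most one.
We study the Hajnal--Szemer\'edi problem for hypergraphs: which bound on the maximum degree guarantees that an
$n$-uniform hypergraph has an equitable $r$-coloring?
The work of Lu and Sz\'ekely from 2007 gives a bound of order $r^{n-1}/n$.
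For every fixed $r$ we improve it by a factor of order $(n/\ln n)^{(r-1)/r}$.
For $r=2$ this removes the additional assumptions from a theorem of Shabanov from 2015.
The proof applies to any number of colors, and shows that maximum degree
$r^{n-1}n^{-1/r}/(\ln n)^{O(1)}$ is sufficient for all $r\geq 2$.
\end{abstract}

\maketitle

A hypergraph $(V,E)$ is \emph{$n$-uniform} if every edge is an $n$-element subset of $V$.
The \emph{degree} of a vertex is the number of edges containing it, and $\Delta$ denotes the maximum degree.
A coloring of $V$ with $r$ colors is \emph{proper} if it leaves no edge monochromatic.
It is \emph{equitable} if, in addition, every color is used $\lfloor |V|/r\rfloor$ or $\lceil |V|/r\rceil$ times.
Hajnal and Szemer\'edi \cite{HS70} proved that a graph with $\Delta<r$ has an equitable $r$-coloring.
Thus for graphs the usual degree condition for a proper coloring already gives an equitable one.
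We consider the same question for the degree conditions known for hypergraphs.

Erd\H{o}s and Lov\'asz \cite{EL75} showed that an $n$-uniform hypergraph with $\Delta\leq r^{n-1}/(4n)$ has a proper $r$-coloring.
By results of Radhakrishnan and Srinivasan \cite{RS00} for $r=2$, and of Cherkashin and Kozik \cite{CK15} for any fixed $r$,
it is enough that
\begin{equation}
\label{eq:proper}
	\Delta \leq c_r\left(\frac{n}{\ln n}\right)^{\frac{r-1}{r}}\frac{r^{n-1}}{n}.
\end{equation}
In the other direction, Kostochka and R\"odl \cite{KR10} found hypergraphs with $\Delta\leq\lceil n r^{n-1}\ln r\rceil$ and no proper $r$-coloring.

For equitable colorings, the packing theorem of Lu and Sz\'ekely \cite{LS07} gives a sufficient condition of the
Erd\H{o}s--Lov\'asz order $r^{n-1}/n$. Shabanov \cite{Sha15} reached \eqref{eq:proper} for two colors, assuming that the
hypergraph is simple or has many vertices. We prove that no such assumption is needed, for any fixed number of colors.

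\begin{theorem}
\label{thm:fixed}
For every $r\geq 2$ there is $c_r>0$ such that, for all sufficiently large $n$, every $n$-uniform hypergraph
satisfying \eqref{eq:proper} has an equitable $r$-coloring.
\end{theorem}

The closest earlier result is due to Akhmejanova and Shabanov \cite{AS20} (see \cite{Akh19} for $r=2$).
For $r<(\ln n)^{1/5}$ they obtain an equitable coloring when the \emph{total number of edges} is at most a small constant
times $(n/\ln n)^{(r-1)/r}r^{n-1}$. Condition \eqref{eq:proper} implies such a bound only when $|V|=O(n^2)$.
Other versions of the problem were studied by Kierstead and Mubayi \cite{KM10} (for triple systems) and by
Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP26} (under codegree conditions).

At the price of a polylogarithmic factor, the number of colors can be arbitrary.

\begin{theorem}
\label{thm:all}
There are absolute constants $C$ and $n_0$ such that, for all $n\geq n_0$ and $r\geq 2$, every $n$-uniform hypergraph with
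\[
	\Delta\leq \frac{r^{n-1}}{n^{1/r}(\ln n)^{C}}
\]
has an equitable $r$-coloring.
\end{theorem}

To our knowledge, no bound of larger order than $r^{n-1}/n$ was known for equitable colorings of general $n$-uniform hypergraphs.
Both theorems are consequences of the next one, which also allows some vertices of large degree.

\begin{theorem}
\label{thm:main}
There are absolute constants $A$ and $n_0$ with the following property. Let $n\geq n_0$, let $k$ be an integer with
$2\leq k\leq\min(r,\ln n)$, and put
\[
	D=k^{-A}\left(\frac{n}{\ln n}\right)^{\frac{k-1}{k}}r^{n-1}.
\]
If every edge of an $n$-uniform hypergraph $(V,E)$ intersects at most $D$ edges (itself included), and $|E|\leq D|V|/n^2$,
then the hypergraph has an equitable $r$-coloring.
\end{theorem}

The two assumptions hold whenever $\Delta\leq D/n$. Theorem \ref{thm:fixed} is the case $k=r$.
For Theorem \ref{thm:all} take $k=\min(r,\lfloor\ln n\rfloor)$ and note that $n^{-1/k}\geq e^{-2}n^{-1/r}$.

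We order the vertices and cut the ordering into blocks. Each block gets its own set of $\ell$ colors, where $k\leq\ell<2k$,
and is colored by Algorithm \ref{alg}. The block is divided into consecutive intervals $I_1,\ldots,I_\ell$, the last of which
is slightly shorter than the others. Sets $Z_i\subseteq I_i$, for $i<\ell$, are used to make up the shortage of the last color.
We write $Z$ for their union and $s_i$ for the required size of the $i$-th color class.

\begin{algorithm}[!ht]
\caption{Equitable coloring of a block}\label{alg}
\For{$i=1,\ldots,\ell$}{
	\ForEach{\textup{vertex $v$ in $I_i$, from left to right}}{
		\uIf{\textup{$i<\ell$ and for some edge $e\ni v$ all of $e\setminus\{v\}$ has color $i$}}{
			give $v$ color $i+1$, put $e(v)\gets e$, and mark the vertices of $e$ in $Z$\;
		}
		\uElse{give $v$ color $i$\;}
	}
}
\ForEach{\textup{edge $f$ each vertex of which has color $\ell$ or lies in $Z$}}{
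	\If{\textup{$f$ has no marked vertex}}{mark one vertex of $f$ in $Z$\;}
}
\For{$i=1,\ldots,\ell-1$}{
	move unmarked vertices of $Z_i$ to color $\ell$ until $s_i$ vertices have color $i$\;
}
\end{algorithm}

We refer to the three outer loops as \emph{phases}. A vertex of $I_i$ that receives color $i+1$ in the first phase is called \emph{pushed}.
The analysis of the first phase uses the ordered chains of Pluh\'ar \cite{Plu09} and the exclusion of short edges from \cite{CK15}.
The plan of leaving the last color class too small and then filling it by recoloring is taken from \cite{AS20}.
Our main task is to bound the numbers of pushed and marked vertices in all blocks at once.
For this we use a weighted form of the local lemma for permutations.

\section{Random orderings}

Put $N=|V|$. An \emph{ordering} is a bijection $\pi:V\to\{1,\ldots,N\}$, and $\pi(v)$ is the \emph{position} of $v$.
All probabilities refer to a uniformly random ordering.
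The first lemma compares positions with independent uniform variables.

\begin{lemma}
\label{lem:compare}
Let a set of $M$ positions be partitioned into $\tau$ nonempty parts. Let $U$ be a set of $u$ vertices, where $\tau\leq u\leq N/2$,
and for each $v\in U$ let $Q_v$ be a union of some of the parts. Then
\[
	\Pr[\pi(v)\in Q_v \text{ for all } v\in U]\leq
	2^\tau\exp\left(-\frac{(u-\tau)^2}{2}\left(\frac1M-\frac1N\right)\right)\prod_{v\in U}\frac{|Q_v|}{N}.
\]
\end{lemma}

\begin{proof}
Both sides are additive in each $Q_v$, so we may assume that every $Q_v$ is a single part.
Suppose that the $i$-th part has size $M_i$ and is assigned to $u_i$ vertices. We may assume $u_i\leq M_i$.
The probability divided by $\prod_v(|Q_v|/N)$ equals
\[
	\prod_{i=1}^{\tau}\prod_{j=0}^{u_i-1}\left(1-\frac{j}{M_i}\right)\Big/\;\prod_{j=0}^{u-1}\left(1-\frac jN\right).
\]
Let $u_i'=\max(u_i-1,0)$ and $u'=\sum_i u_i'$, so that $u-\tau\leq u'\leq u$.
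The function $G(x)=\int_0^x\ln(1-y)\,\mathrm{d}y$ is concave. Hence the logarithm of the numerator is at most
\[
	\sum_i M_i\,G(u_i'/M_i)\leq M\,G(u'/M)=\int_0^{u'}\ln(1-y/M)\,\mathrm{d}y.
\]
The logarithm of the denominator is at least $\int_0^u\ln(1-y/N)\,\mathrm{d}y$.
On $[0,u']$ we have $\ln(1-y/M)-\ln(1-y/N)\leq-y(1/M-1/N)$, and on $[u',u]$ we have $-\ln(1-y/N)\leq\ln 2$.
Integrating these two inequalities gives the bound.
\end{proof}

A \emph{pattern} is an injection from a nonempty set of vertices to the positions. It \emph{occurs} if $\pi$ extends it,
and we identify it with this event. Two patterns \emph{meet} if they have a common vertex or a common position.
An \emph{item} is a pattern $B$ together with a weight $\theta\geq0$, and its \emph{mass} is $\theta\Pr[B]$.
A \emph{constraint} is a finite list of items. It is \emph{satisfied} if the weights of its occurring items sum to less than $1$.
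To \emph{forbid} a pattern means to impose the constraint consisting of that pattern alone, with weight $1$.

For forbidden patterns the next lemma is, up to constants, the lopsided local lemma for permutations \cite{ES91,LS07}.
The weights play the role of the fractional hitting sets that Harris and Srinivasan \cite{HaS19} use for independent variables.

\begin{lemma}
\label{lem:local}
Suppose that, in a finite family of constraints,
\begin{enumerate}
	\item[(a)] the items of each constraint have total mass at most $1/4$,
	\item[(b)] for each item, the items of all constraints whose patterns meet its pattern have total mass at most $1/8$.
\end{enumerate}
Then some ordering satisfies all the constraints.
\end{lemma}

\begin{proof}
Items in different places of the lists are regarded as different. Write $B_x$, $\theta_x$, $\mu_x$ for the pattern, weight and mass of an item $x$.
By (b), $\mu_x\leq1/8$. For a set $S$ of items define
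\[
	F_S=\prod_{\mathcal C}\max\Big(0,\;1-\sum_{x\in S\cap\mathcal C}\theta_x\mathbf 1_{B_x}\Big),
	\qquad \Phi(S)=\expt[F_S],
\]
where $\mathcal C$ runs over the constraints. We show by induction on $|S|$ that
\begin{equation}
\label{eq:step}
	\Phi(S)\geq(1-4\mu_x)\,\Phi(S\setminus\{x\})\quad\text{for every } x\in S.
\end{equation}
Since $\Phi(\emptyset)=1$, it follows that $\Phi$ is positive on the set of all items, which proves the lemma.

Assume \eqref{eq:step} for all sets smaller than $S$. We first check that for every item $x$ and every set $T$ with $|T|<|S|$,
\begin{equation}
\label{eq:cond}
	\expt[\mathbf 1_{B_x}F_T]\leq2\Pr[B_x]\,\Phi(T).
\end{equation}
Let $T'$ consist of the items of $T$ whose patterns do not meet $B_x$.
Starting from a random $\pi$, exchange each vertex of $B_x$ in turn with the current occupant of its prescribed position.
At each step all outcomes have equally many preimages, so the result $\pi'$ is uniform among the orderings extending $B_x$.
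A pattern that occurs in $\pi$ and does not meet $B_x$ also occurs in $\pi'$. Therefore $F_{T'}(\pi')\leq F_{T'}(\pi)$, and
\[
	\expt[\mathbf 1_{B_x}F_T]\leq\expt[\mathbf 1_{B_x}F_{T'}]\leq\Pr[B_x]\,\Phi(T').
\]
By the induction hypothesis and (b), $\Phi(T)\geq\Phi(T')\prod_{y\in T\setminus T'}(1-4\mu_y)\geq\Phi(T')/2$. This gives \eqref{eq:cond}.

Now let $x\in S$ belong to the constraint $\mathcal C$, and put $T=S\setminus\mathcal C$. Pointwise,
\[
	F_{S\setminus\{x\}}-F_S\leq\theta_x\mathbf 1_{B_x}F_T
	\quad\text{and}\quad
	F_{S\setminus\{x\}}\geq\Big(1-\sum_{y\in\mathcal C}\theta_y\mathbf 1_{B_y}\Big)F_T.
\]
Taking expectations and using \eqref{eq:cond} and (a), we obtain
$\Phi(S\setminus\{x\})-\Phi(S)\leq2\mu_x\Phi(T)$ and $\Phi(T)\leq2\Phi(S\setminus\{x\})$. Together these imply \eqref{eq:step}.
\end{proof}

\section{Coloring a block}
\label{sec:block}

From now on $n$ exceeds a large absolute constant and $2\leq k\leq\min(r,\ln n)$.
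All constants implied by $O(\cdot)$ are absolute and do not depend on $A$. Put
\[
	p=\frac{\ln n}{n},\qquad s=\lfloor N/r\rfloor,
\]
and assign to each color a required size, $s$ or $s+1$, so that the sizes sum to $N$.
In this section and the next we assume that $s\geq n^{3/2}$.

Split the colors into groups of at least $k$ and fewer than $2k$ colors. Split the positions into intervals, called \emph{blocks},
one for each group, so that the length of a block is the total required size of its colors.
Fix a block. Denote its colors by $1,\ldots,\ell$ and their required sizes by $s_1,\ldots,s_\ell$.
Renumber its positions as $1,\ldots,M$, where $\ell s\leq M\leq\ell s+\ell\leq2ks$.
We identify a set of positions with the set of vertices occupying it. Let
\[
	a=\lfloor ps/\ell\rfloor,\qquad b=\lceil3ps\rceil,\qquad z=\lfloor a/(2\ell)\rfloor.
\]
Put $t_i=i(s+a)$ for $0\leq i<\ell$, and $t_\ell=M$. Define $I_i=(t_{i-1},t_i]$ for $1\leq i\leq\ell$, and for $1\leq i<\ell$
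\[
	Z_i=(t_{i-1},\,t_{i-1}+a+2z],\qquad W_i=(i(s-b),\,t_i].
\]
Since $ps\geq\sqrt n\ln n$ and $\ell<2\ln n$, we have
\begin{equation}
\label{eq:sizes}
	ps/z=O(k^2),\qquad |Z|\leq\ell a\leq ps,\qquad |W_i|\leq10kps=o(s).
\end{equation}
In particular, $Z_i$ and $W_i$ are disjoint subsets of $I_i$.

An edge lying in the block is \emph{short} if the positions of its first and last vertices differ by less than $s-b$.
A \emph{path} is a sequence of edges in which consecutive edges share exactly one vertex, called a \emph{link}, and all other pairs are disjoint.
A single edge is also a path. Consider a path $(f_i,\ldots,f_j)$ lying in the block, with $1\leq i\leq j\leq\ell$.
Put $y_{i-1}=t_{i-1}$ and $y_j=t_j$, and for $i\leq h<j$ let $y_h$ be the position of the link between $f_h$ and $f_{h+1}$.
\begin{itemize}
	\item The path is an \emph{$(i,j)$-chain} if $y_h\in W_h$ for $i\leq h<j$, and for $i\leq h\leq j$ all vertices of $f_h$ other than links lie in $(y_{h-1},y_h]$.
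	\item It is an \emph{obstacle} if $j=\ell$ and the same conditions hold, except that the non-link vertices of $f_\ell$ are also allowed to lie in $Z$.
\end{itemize}
The \emph{load} of the block is the number of obstacles plus the sum of $1+|f_j\cap Z|$ over all $(i,j)$-chains with $j<\ell$.

\begin{lemma}
\label{lem:block}
Suppose that the block contains no short edge and no $(i,\ell)$-chain for any $i$, and that its load is less than $z$.
Then Algorithm \ref{alg} colors it properly, with exactly $s_i$ vertices of color $i$ for every $i$.
\end{lemma}

\begin{proof}
Consider the first phase. By induction on $i$, every vertex of color $i$ has position greater than $(i-1)(s-b)$.
Indeed, this is clear for the vertices that are not pushed. If $v$ is pushed from $I_i$, then the first vertex of $e(v)$ has color $i$
and $e(v)$ is not short, so the position of $v$ exceeds $i(s-b)$.
Thus all vertices pushed from $I_i$ lie in $W_i$, and all vertices of $Z_i$ receive color $i$.

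Every vertex $v$ pushed from $I_j$ is the last vertex of an $(i,j)$-chain, for some $i$, which ends with $e(v)$ and consists of edges of the form $e(w)$.
To see this, let $w$ be the first vertex of $e(v)$. If $w\in I_j$, then $e(v)$ alone is a $(j,j)$-chain.
Otherwise $w$ was pushed from $I_{j-1}$, and we append $e(v)$ to the chain of $w$, which exists by induction on $j$.

Suppose that after the first phase an edge $f$ is monochromatic of color $i$.
If $i<\ell$, then the last vertex of $f$ is not in $I_i$, since it would have been pushed. So $f\subseteq W_{i-1}$ and $f$ is short.
If $i=\ell$, then either $f\subseteq I_\ell$ is an $(\ell,\ell)$-chain, or the first vertex of $f$ is pushed and $f$ extends its chain to an $(i',\ell)$-chain.
All these cases are excluded, so the coloring is proper. In particular, every edge considered in the second phase has a vertex in $Z$.

Let $f$ be an edge that causes a mark in the second phase. If $f$ has no pushed vertex, then $f\subseteq I_\ell\cup Z$ and $f$ alone is an obstacle.
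Otherwise let $v$ be its first pushed vertex, which lies in $W_{\ell-1}$.
Every other vertex of $f$ comes after $v$, or lies in $Z$ and was not marked in the first phase.
In both cases it is outside the chain of $v$. Hence that chain followed by $f$ is an obstacle.

It follows that the number of pushed vertices plus the number of marked vertices is at most the load, and so less than $z$.
For $i<\ell$, the number of vertices of color $i$ before the third phase therefore exceeds $s_i$ by at least $a-z-1\geq0$ and by at most $a+z$.
As $Z_i$ has at least $a+z$ unmarked vertices, the third phase can be completed.
Afterwards the colors $i<\ell$ have the required sizes, and hence so does color $\ell$.
The first $\ell-1$ classes have only lost vertices. Every edge that could become monochromatic of color $\ell$ has a marked vertex, which keeps its color.
\end{proof}

\section{Chains and obstacles}

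For the block fixed above and $1\leq m\leq\ell$, put
\[
	q_m=p^{m-1}\,n^{m/\ell}\,r^{-m(n-1)-1},\qquad
	\gamma=\exp\left(-\frac{n^2}{8}\left(\frac1M-\frac1N\right)\right)\leq1.
\]

\begin{lemma}
\label{lem:prob}
Fix a path with $m\leq\ell$ edges and a position $y$ in the block.
\begin{enumerate}
	\item[(a)] The path is an $(\ell-m+1,\ell)$-chain with probability at most $k^{O(m)}q_m/n$.
	The probability that, in addition, one of its vertices occupies $y$ is at most $k^{O(m)}q_m/s$.
	\item[(b)] Both bounds of \textup{(a)}, with $m=1$, also hold for the event that a given edge is a short edge of the block.
	\item[(c)] The expected contribution of the path to the load is at most $k^{O(m)}\gamma\,q_m\ln n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the path as $(f_i,\ldots,f_j)$, where $j-i+1=m$, and fix the positions $y_h\in W_h$ of the links.
By \eqref{eq:sizes} there are at most $(10kps)^{m-1}$ choices.
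In a chain or an obstacle, the other vertices of $f_h$ must lie in a prescribed set of positions. Denote its size by $x_hs$.
Since $y_h=hs+O(kps)$, we have $1/2\leq x_h\leq2$.

These sets and the positions of the links are unions of parts in a partition of the block into $\tau=O(m)$ parts.
The path has $u=m(n-1)+1\leq N/2$ vertices, and $u-\tau\geq n/2$. Each edge has between $n-2$ and $n$ vertices that are not links.
Using Lemma \ref{lem:compare}, $s/N\leq1/r$ and $x\leq e^{x-1}$, we bound the probability for the chosen positions of the links by
\[
	2^{O(m)}\,\gamma\,r^{-u}s^{1-m}\prod_{h=i}^jx_h^n\leq2^{O(m)}\,\gamma\,r^{-u}s^{1-m}e^{\delta n},
	\quad\text{where }\delta=\sum_{h=i}^j(x_h-1).
\]
The sum $\delta$ does not depend on the positions of the links:
\begin{align*}
	\delta&=\frac{ma}{s}\leq\frac{mp}{\ell} &&\text{for a chain with } j<\ell,\\
	\delta&=\frac{M-\ell s-(\ell-m)a}{s}\leq\frac{mp}{\ell}-p+\frac{2\ell}{s} &&\text{for a chain with } j=\ell,\\
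	\delta&=\frac{M-\ell s-(\ell-m)a+|Z|}{s}\leq\frac{mp}{\ell}+\frac{2\ell}{s} &&\text{for an obstacle.}
\end{align*}
Here $e^{pn}=n$ and $\ell n/s=o(1)$. Summing over the positions of the links, we get the bound $k^{O(m)}\gamma q_m/n$ in the second case
and $k^{O(m)}\gamma q_m$ in the other two.

Now require also that a specified vertex occupies $y$. If it is not a link, its set of $x_hs$ positions is replaced by one position,
which multiplies the bound by $O(1/s)$. If it is a link, one factor $10kps$ disappears, and $1/(ps)\leq n/s$.
Summing over the vertices of the path multiplies the original bound by $O(mn/s)$. This proves (a).

Similarly, requiring that a specified non-link vertex lies in $Z$ multiplies the bound by at most $2^{O(m)}|Z|/s\leq2^{O(m)}p$, and links never lie in $Z$.
So the term $|f_j\cap Z|$ costs a factor of at most $2^{O(m)}np=2^{O(m)}\ln n$. There are at most $\ell$ choices for $i$, and (c) follows.

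For (b), choose the first vertex of the edge and its position, in at most $2kns$ ways. The remaining vertices must lie in the next $s-b$ positions.
By Lemma \ref{lem:compare} the probability is
\[
	O\left(kn\,r^{-n}(1-3p)^{n-1}\right)=O\left(kn^{-2}r^{-n}\right)\leq k^{O(1)}q_1/n.
\]
Placing a specified vertex at $y$ multiplies this bound by $O(1/s)$, whether or not that vertex is the first one, and there are $n$ vertices to specify.
\end{proof}

\section{Equitable coloring}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\epsilon=k^{-A}$. If $s\leq n-2$, then no class of the required size can contain an edge. So assume that $s\geq n-1$.
Then $N\leq2rs$, and $|E|\leq2rsD/n^2$.

Suppose first that $s<n^{3/2}$. Split the positions into $r$ sets of the required sizes $s_1,\ldots,s_r$.
We have $1/s_i-1/N\geq1/(6s)$, so a given edge falls into the $i$-th set with probability
\[
	\prod_{j=0}^{n-1}\frac{s_i-j}{N-j}\leq\left(\frac{s+1}{rs}\right)^n\exp\left(-\frac{n(n-1)}{12s}\right)\leq n^{-3}r^{-n}.
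\]
Forbid every pattern that maps an edge into one of the sets. The forbidden patterns sharing a vertex with a given one have total mass at most $rDn^{-3}r^{-n}$.
Those sharing a position with it use the same set, so their mass is at most $|E|n^{-3}r^{-n}$.
Both quantities are $O(n^{-2})$, because $D\leq nr^{n-1}$. Lemma \ref{lem:local} gives an ordering for which the $r$ sets form an equitable coloring.

Suppose now that $s\geq n^{3/2}$, and form the blocks as in Section \ref{sec:block}. For each block we impose the following constraints.
\begin{itemize}
	\item We forbid every pattern, defined on the vertices of an edge or a path, that makes it a short edge or an $(i,\ell)$-chain of the block.
	\item We add one \emph{load constraint}. It has an item for every path and every pattern on its vertices under which the path contributes to the load.
	The weight of the item is the contribution divided by $z$.
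\end{itemize}
If an ordering satisfies all these constraints, then Lemma \ref{lem:block} applies to every block.
Different blocks use different colors, so we obtain an equitable coloring. It remains to verify the assumptions of Lemma \ref{lem:local}.

For every block we have $\ell\geq k$, and hence for $m\leq\ell$
\begin{equation}
\label{eq:key}
	rD^mq_m\leq\epsilon^mp^{-m(\ell-1)/\ell}\,p^{m-1}n^{m/\ell}=\epsilon^mn\,(\ln n)^{m/\ell-1}\leq\epsilon^mn.
\end{equation}
There are at most $|E|D^{m-1}\leq2rsD^m/n^2$ paths with $m$ edges, and at most $mD^m$ of them intersect a given edge.
The number of blocks is at most $r$. Using these counts together with Lemma \ref{lem:prob} and \eqref{eq:key},
we bound the masses of the items that come from paths with $m$ edges (short edges are included in the case $m=1$).
\begin{enumerate}
	\item[(i)] In one block, the forbidden patterns that contain a vertex of a given edge have mass at most $mD^m\,k^{O(m)}q_m/n$.
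	Over all blocks this sums to at most $k^{O(m)}\epsilon^m$.
	\item[(ii)] The forbidden patterns that use a given position all come from one block. Their mass is at most
	\[
		\frac{2rsD^m}{n^2}\cdot\frac{k^{O(m)}q_m}{s}\leq\frac{k^{O(m)}\epsilon^m}{n}.
	\]
	\item[(iii)] By \eqref{eq:sizes}, the items of one load constraint have mass at most
	\[
		\frac{2rsD^m}{n^2}\cdot\frac{k^{O(m)}q_m\ln n}{z}\leq k^{O(m)}\epsilon^m\,\frac{ps}{z}\leq k^{O(m)}\epsilon^m.
	\]
	\item[(iv)] The items of all load constraints that contain a vertex of a given edge have mass at most $k^{O(m)}\epsilon^m$.
	If there is only one block, this follows from (iii). Otherwise every block has $M\leq2ks$ and $N-M\geq ks$.
	Then $1/M-1/N\geq1/(6ks)$ and $\gamma\leq\exp(-n^2/(48ks))\leq48ks/n^2$. So each block contributes at most
	\[
		mD^m\cdot\frac{48ks}{n^2}\cdot\frac{k^{O(m)}q_m\ln n}{z}\leq\frac{k^{O(m)}\epsilon^m}{r}.
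	\]
\end{enumerate}
Take the pattern of any item. Its vertices are covered by fewer than $2k$ edges, and it uses fewer than $2kn$ positions, all in one block.
The items sharing a vertex with it are bounded by (i) and (iv). The forbidden patterns sharing a position with it are bounded by (ii).
The remaining items sharing a position with it belong to the load constraint of its block, and are bounded by (iii).
The total mass of the items meeting it is therefore at most $\sum_{m\geq1}k^{O(m)}\epsilon^m$.
By (i) and (iii), the same holds for the mass of any single constraint.
Since $k\geq2$ and $\epsilon=k^{-A}$, this sum is at most $1/8$ when $A$ is a sufficiently large absolute constant.
Lemma \ref{lem:local} applies, and the proof is complete.
\end{proof}

\section{Remarks}
\begin{enumerate}
	\item We do not determine the largest degree that guarantees an equitable $r$-coloring.
	For fixed $r$, a factor $n^{1+1/r+o(1)}$ separates Theorem \ref{thm:fixed} from the examples of \cite{KR10}.
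	\item The shortage of the last color is needed in our argument. With $a=0$, the edges lying entirely in $I_\ell$
	would restrict $D$ to the order $r^{n-1}$.
	\item For fixed $r$, the result of \cite{CK15} on proper colorings needs only the first assumption of Theorem \ref{thm:main}.
	We use the second assumption, $|E|\leq D|V|/n^2$, in (ii), in (iii) and in the case of small $s$. We do not know whether it can be dropped.
	\item The expected load of a block is bounded only by a fraction of $z$ that does not decrease with $r$.
	Markov's inequality and a union bound would therefore limit the number of blocks.
	Lemma \ref{lem:local} has no such limit, which is why $r$ may be arbitrarily large in Theorem \ref{thm:all}.
\end{enumerate}

\end{document}
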